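\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\III}{I\!I\!I}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Euclidean submanifolds determined by\\ the metric of the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a generic immersion $f\colon M^n\to\R^{n+p}$ with
$2\leq p<n(n-1)/2$ is determined, up to a similarity, by its third
fundamental form alone, that is, by the metric induced by its Gauss map.
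Neither the Gauss map itself nor the metric induced by $f$ is assumed to be
known. If the latter is also given, then a generic immersion is determined up
to a rigid motion in every codimension $p<n^2$. Both results hold locally as
well as globally, the exceptions have infinite codimension, and both ranges
of $p$ are sharp.
\end{abstract}

How much does the metric of the Gauss map know about a submanifold? Let
$f\colon M^n\to\R^{n+p}$, $n\geq2$, be a smooth immersion with induced metric
$I_f$ and second fundamental form $\a_f$. Its Gauss map sends a point to the
tangent space there. By \cite{Ob}, it pulls back the metric of the
Grassmannian to the third fundamental form
$$
\III_f(X,Y)=\sum_{i=1}^n\<\a_f(X,X_i),\a_f(Y,X_i)\>,
$$
where $X_1,\dots,X_n$ is an orthonormal tangent basis. This form does not
change when $f$ is composed with a similarity of $\R^{n+p}$. The problem is
to decide what else can be done to $f$ without changing it.

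Much is known when the Gauss map itself is prescribed. In codimension at
least two, and under nondegeneracy assumptions, it determines the submanifold
up to translations and homotheties. This is due to Muto \cite{Mu}, Aminov and
Borisenko; see \cite{EKMT} for references. Isometric immersions with
congruent Gauss maps were described by Dajczer and Gromoll \cite{DG0} and by
Moore and Noronha \cite{MN}.

The metric of the Gauss map looks like much poorer information, a point made
in both \cite{EKMT} and \cite{DJV}. Accordingly, the uniqueness problem has
been studied for pairs of immersions that are also assumed to be isometric,
and in codimension at most two. Hypersurfaces were treated by Dajczer and
Gromoll \cite{DG1} and surfaces in $\R^4$ by Vlachos \cite{Vl}. The case of
codimension two and $n\geq3$ was considered by Dajczer, Jimenez and Vlachos
\cite{DJV}, whose opening question is the starting point of this paper. We
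answer that question for generic submanifolds of any dimension and
codimension, both with and without the assumption of isometry.
\vspace{1ex}

Some submanifolds have to be left out, as the following examples show.
\vspace{1ex}

\noindent\underline{\bf Examples}: If $\mu$ is a small parallel normal vector
field along $f$, then $f$ and $f+\mu$ have the same Gauss map. This applies
to every hypersurface. Also, two isometric minimal immersions have the same
third fundamental form, since it equals minus the Ricci tensor. Non-minimal
isometric pairs are constructed in \cite{DJV}.
\vspace{1ex}

We use the word generic in a strong sense. Let $J^k$ be the space of $k$-jets
at the origin of immersions of $\R^n$ into $\R^{n+p}$. We say that a
\emph{generic} immersion has a certain property if for every integer $q$ there
are an order $k$ and an algebraic subset $\Sigma\subset J^k$ such that:
\begin{itemize}
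\item[(a)] $\Sigma$ is invariant under changes of coordinates in $\R^n$ and
has codimension greater than $q$;
\item[(b)] every immersion of any manifold $M^n$ whose $k$-jets avoid $\Sigma$
has the property.
\end{itemize}
Taking $q=n$, Thom's transversality theorem shows that the property then holds
on an open and dense set of immersions of $M^n$, in the Whitney $C^\infty$
topology.

\begin{theorem}\label{A}
If $2\leq p<n(n-1)/2$, then a generic immersion $f\colon M^n\to\R^{n+p}$ has
the following property. Any immersion $g\colon U\to\R^{n+p}$ of a connected
open subset $U\subset M^n$ with $\III_g=\III_f$ is the composition of $f|_U$
with a similarity of $\R^{n+p}$.
\end{theorem}

Note that nothing is assumed about $g$ other than the equality of the third
fundamental forms. Thus, in this range, one Riemannian metric on $M^n$ encodes
the Gauss map, the induced metric up to scale, and the whole extrinsic
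geometry.

The next result concerns isometric submanifolds with isometric Gauss maps. It
reaches far beyond the Janet--Cartan codimension $n(n-1)/2$, at which the
induced metric alone ceases to be an overdetermined datum.

\begin{theorem}\label{B}
If $n\geq2$ and $1\leq p<n^2$, then a generic immersion
$f\colon M^n\to\R^{n+p}$ has the following property. Any immersion
$g\colon U\to\R^{n+p}$ of a connected open subset $U\subset M^n$ with
$I_g=I_f$ and $\III_g=\III_f$ is congruent to $f|_U$.
\end{theorem}

Both theorems fail in every codimension that they do not cover.

\begin{theorem}\label{sharp}
Let $n\geq2$. For any $k$, each of the following sets is dense in $J^k$.
\vspace{1ex}\\
$(i)$ If $p=1$ or $p\geq n(n-1)/2$, the set of jets of analytic germs $f$ for
which there is an analytic germ $g$, not similar to $f$, with $\III_g=\III_f$.
\vspace{1ex}\\
$(ii)$ If $p\geq n^2$, the set of jets of analytic germs $f$ for which there is
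an analytic germ $g$, not congruent to $f$, with $I_g=I_f$ and $\III_g=\III_f$.
\end{theorem}

The proofs of the first two theorems go as follows. If a generic $f$ has a
mate $g$, then every variation of $f$ is matched by a variation of $g$.
Variations of high frequency show that the symbols of the two linearized
problems have the same image, and this produces a linear map between the
normal spaces. The equations satisfied by that map can in turn be linearized.
Doing so, once for Theorem \ref{B} and twice for Theorem \ref{A}, forces it to
be the restriction of a similarity.

Two ideas are borrowed. Berger, Bryant and Griffiths \cite{BBG} used the
symbol of the linearization to study the rigidity of general isometric
embeddings. The principle that two configurations with the same generic data
have matching linearizations is the one behind Connelly's theorem \cite{Co}
on the global rigidity of generic frameworks.

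\section{The proofs}

We treat Theorems \ref{A} and \ref{B} together. The \emph{data} of an
immersion $f$ are the components of
\begin{itemize}
\item[(A)] the form $\III_f$, in which case we set $r=n(n-1)/2$;
\item[(B)] the forms $I_f$ and $\III_f$, in which case we set $r=n^2$.
\end{itemize}
In both cases there are $n+r$ components. Set $m=n+p$. Until the proof of
Theorem \ref{sharp} we assume that $p<r$, and in case (A) also that $p\geq2$,
so that $n\geq3$.

The problem is first solved in a differential field; we refer to \cite{Ko}
for the basic notions. Let $K\supset\R$ be a field with commuting derivations
$\partial_1,\dots,\partial_n$ that vanish on $\R$. We denote by $\R\<u\>$ the
subfield generated by a tuple $u$ and all its derivatives. An
\emph{immersion over $K$} is a vector $f\in K^m$ such that
$I_{ij}=\<\partial_if,\partial_jf\>$ is invertible, where $\<\,,\,\>$ is the
standard bilinear form. Its tangent space is $V=K^n$, and its normal space
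$N_f\subset K^m$ is the orthogonal complement of $f_*V$. The formulas of local
submanifold theory are rational identities in the derivatives of $f$, so they
hold in this setting. We write $\a=\a_f$ and $C=\nabla\a$. The latter is
symmetric by the Codazzi equation. Objects attached to a second immersion $g$
carry a bar.

We call $f$ \emph{general} if its components and all their derivatives are
algebraically independent over $\R$. A general $f$ satisfies any constructible
condition that holds on a Zariski dense set of real jets. Recall that $\a$ and
$C$ can be prescribed arbitrarily at a point. For instance, $\III_f$ is
nondegenerate if $f$ is general.
\vspace{1ex}

Next we formalize variations of high frequency. Let $\xi_1,\dots,\xi_n$ and
$\lambda$ be indeterminates killed by the $\partial_i$, and let
$$
\E=K(\xi)((\lambda^{-1})),\qquad D_i=\partial_i+\lambda\xi_i.
$$
One should think of $u\in\E$ as $u\,e^{\lambda\xi\cdot x}$. The operators
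$D_i$ make $\E$ a left module over the ring
$\D=K[\partial_1,\dots,\partial_n]$ of differential operators. We write
$u=O(\lambda^k)$ if $u$ contains no power of $\lambda$ higher than the $k$-th,
and we regard $\xi$ as a covector. Covariant and Lie derivatives of tensors
with coefficients in $\E$ are computed with the $D_i$.

A \emph{variation} of a differential subfield $K'\subset K$ containing $\R$ is
an $\R$-linear derivation $\delta\colon K'\to\E$ such that
$\delta\partial_i=D_i\delta$. If $f$ is general, then any element of $\E^m$ is
$\delta f$ for a unique variation of $\R\<f\>$. A variation can be multiplied
by any power of $\lambda$.

\begin{lemma}\label{ext}
Every variation of $K'$ extends to a variation of $K$.
\end{lemma}

\begin{proof}
The module of K\"ahler differentials $\Omega_{K/\R}$ is a $\D$-module with
$\partial_i\,du=d\,\partial_iu$; see \cite{Jo}. Variations of $K'$ are the
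$\D$-linear maps $K\otimes_{K'}\Omega_{K'/\R}\to\E$. In characteristic zero
the source is a submodule of $\Omega_{K/\R}$, so it suffices to see that $\E$
is an injective module.

A nonzero operator of order $k$ acts on $\E$ as $\lambda^k$ times its
principal symbol plus terms of lower order in $\lambda$. Hence it acts
bijectively. Let $\varphi$ be a $\D$-linear map from a nonzero left ideal to
$\E$. Choose $P\neq0$ in the ideal and $u\in\E$ with $Pu=\varphi(P)$. For any
$P'$ in the ideal, the Ore condition gives $A,A'\in\D$ with $AP=A'P'$ and
$A'\neq0$. Then $A'\varphi(P')=APu=A'P'u$, that is, $\varphi(P')=P'u$. Baer's
criterion concludes the proof.
\end{proof}

We now introduce the symbols. In case (A), write $\gamma=\III_f$, assume that
it is nondegenerate, and let $\hat\nabla$ be its Levi-Civita connection. Endow
$V^*\otimes N_f$ with the inner product $(\,,\,)$ and the connection $\nabla$
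induced by $f$. The differential of the Gauss map is
$$
a\colon V\to V^*\otimes N_f,\qquad a(Y)=\a(Y,\cdot\,),
$$
and $\gamma(Y,Z)=(aY,aZ)$. Let $\T=a(V)$ and decompose any
$u\in V^*\otimes N_f$ as $u=a(a^\dagger u)+u^\perp$ with $u^\perp\perp\T$. The
second fundamental form of the Gauss map is
\be\label{defB}
B(Y,Z)=\nabla_Y(aZ)-a(\hat\nabla_YZ)=C(Y,Z,\cdot\,)^\perp.
\ee
We denote by $B^k_{ij}\in N_f$ its components with the last index raised by
$I$. For $\nu\in N_f$ define
\be\label{symb}
\sigma_f(\xi)\nu=
\begin{cases}
(B,\xi\otimes\nu)|_{\ker\xi}&\text{in case (A)},\\[1ex]
\big(\<\a,\nu\>,\;\<C(\xi^\sharp,\cdot\,,\cdot\,),\nu\>|_{\ker\xi}\big)
&\text{in case (B)}.
\end{cases}
\ee
Here $|_{\ker\xi}$ is the restriction of a quadratic form on $V$ to the
hyperplane $\ker\xi$. In both cases, $\sigma_f$ is a morphism from the trivial
bundle with fiber $N_f$ to a vector bundle of rank $r$ over the projective
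space $\mathbb{P}^{n-1}$ of directions $[\xi]$.

\begin{lemma}\label{codim}
If $f$ is general then, over the algebraic closure of $K$, the map
$\sigma_f(\xi)$ is injective outside a subset of $\mathbb{P}^{n-1}$ of
codimension at least two.
\end{lemma}

\begin{proof}
It suffices to prove this over $\C$ for a Zariski dense set of pairs
$(\a,C)$, with $I$ the standard inner product. The non-injective linear maps
$\C^p\to\C^r$ have codimension $r-p+1\geq2$. Suppose that $\sigma(\xi)$
depends linearly on a parameter, and that for each $[\xi]$ outside a set of
codimension two it takes all possible values. Then a dimension count gives the
claim for a general value of the parameter.

In case (B) the parameter is $(\a,C)$. The condition holds for all
$\xi\neq0$, since contraction with a nonzero vector maps cubic forms onto
quadratic forms.

In case (A) we fix $\a$ and take $C$ as the parameter. Let
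$\nu_1,\dots,\nu_p$ be an orthonormal normal basis, let
$C_t=\<C,\nu_t\>$, and write
$(\xi\otimes\nu_s)^\perp=\sum_t\ell_{st}^\flat\otimes\nu_t$ with
$\ell_{st}\in\C^n$. By \eqref{defB},
$$
(B,\xi\otimes\nu_s)=\sum_tC_t(\ell_{st},\cdot\,,\cdot\,),\qquad 1\leq s\leq p.
$$
The transpose of this linear function of $C$ is
$(q_s)\mapsto(\sum_sq_s\ell_{st})$, where $q_s\in S^2\C^n$ and the products
are taken in the symmetric algebra of $\C^n$. Hence the function is onto
whenever $\det(\ell_{st})\neq0$ in that algebra.

Take $\a(e_i,e_j)=\delta_{ij}\eta_i$, where $e_1,\dots,e_n$ is the standard
basis and the $\eta_i$ are pairwise independent real unit vectors in a fixed
plane. Then $(\ell_{st})=\sum_i\xi_ie_i(1-\eta_i\eta_i^*)$, and the
Cauchy--Binet formula gives
$$
\det(\ell_{st})=\Big(\sum_i\xi_ie_i\Big)^{p-2}
\sum_{i<j}|\eta_i\wedge\eta_j|^2\,\xi_i\xi_j\,e_ie_j.
$$
This is zero only at the $n$ coordinate points of $\mathbb{P}^{n-1}$. By
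semicontinuity the exceptional set is finite for all nearby $\a$, and a finite
set has codimension $n-1\geq2$.
\end{proof}

From now on, $f$ and $g$ are immersions over $K$ with the same data, and $f$
is general. Given a variation of $K$, we split
$$
\delta f=f_*X+\nu,\qquad\delta g=g_*\bar X+\bar\nu
$$
into tangent and normal parts. In case (A) we also set
$$
X'=X+a^\dagger\nabla\nu,\qquad\bar X'=\bar X+\bar a^\dagger\bar\nabla\bar\nu.
$$

\begin{lemma}\label{lin}
Assume that $\nu=\nu_0+O(\lambda^{-1})$ and
$\bar\nu=\bar\nu_0+O(\lambda^{-1})$, where $\nu_0,\bar\nu_0$ do not depend on
$\lambda$. Then
$$
\sigma_f(\xi)\nu_0=\sigma_g(\xi)\bar\nu_0.
$$
Moreover, $X'-\bar X'=O(1)$ in case (A) and $X-\bar X=O(\lambda^{-2})$ in case
(B). If $\delta$ kills the data, then the same holds with $\bar X$ and
$\bar\nu$ replaced by zero.
\end{lemma}

\begin{proof}
\emph{Case} (A). Let $\Pi$ be the orthogonal projection onto $f_*V$, so that
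$\gamma_{ij}=\frac12\tr(\partial_i\Pi\,\partial_j\Pi)$. Identify
$V^*\otimes N_f$ with the linear maps $f_*V\to N_f$. Then
\be\label{v}
\delta\Pi=v+v^*,\qquad v=aX+\nabla\nu=aX'+(\nabla\nu)^\perp.
\ee
Hence $\delta\gamma(Y,Z)=(\nabla_Yv,aZ)+(\nabla_Zv,aY)$, which by \eqref{defB}
reads
\be\label{dgamma}
\delta\gamma=\Li_{X'}\gamma-2(B,\nabla\nu).
\ee
Subtracting the same formula for $g$ gives
$$
\Li_{X'-\bar X'}\gamma
=2\lambda\big[(B,\xi\otimes\nu_0)-(\bar B,\xi\otimes\bar\nu_0)\big]+O(1).
$$
The operator $Y\mapsto\Li_Y\gamma$ has injective symbol, so $X'-\bar X'=O(1)$.
The coefficient of $\lambda$ on the left is then a symmetric product with
$\xi$, and so it vanishes on $\ker\xi$.
\vspace{1ex}

\noindent\emph{Case} (B). By the Gauss equation, the data determine
$b=\III_f+\mathrm{Ric}=\<\a,\tr\a\>$. Set $\psi=\<\a,\nu\>$, $c=\<C,\nu\>$ and
$t=\tr c$. The usual variation formulas give
$$
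\delta I=\Li_XI-2\psi,\qquad
\delta b=\Li_Xb+\<\nabla^2\nu,\tr\a\>+\<\a,\Delta\nu\>+O(1).
$$
Differentiating $\psi$ twice, we have
$$
\<\a_{ij},\nabla_l\nabla_k\nu\>
=\nabla_l\nabla_k\psi_{ij}-\nabla_lc_{kij}-\nabla_kc_{lij}+O(1),
$$
and therefore
\be\label{db}
\delta b_{ij}=(\Li_Xb)_{ij}+\Delta\psi_{ij}+\nabla_i\nabla_j\tr\psi
-2\nabla^kc_{kij}-\nabla_it_j-\nabla_jt_i+O(1).
\ee
Set $Y=X-\bar X$, so that $\psi-\bar\psi=\frac12\Li_YI$. Suppose that $Y$ has
leading term $\lambda^kY_k$ with $k\geq-1$. In the difference between
\eqref{db} and its analogue for $g$, the coefficient of $\lambda^{k+3}$ is the
symmetric product of $\xi$ with $|\xi|^2Y_k^\flat+\xi(Y_k)\xi$. This is not
zero, a contradiction.

Thus $Y=O(\lambda^{-2})$, and the constant terms of $\psi$ and $\bar\psi$
agree. Now restrict the coefficient of $\lambda$ in the same difference to
$\ker\xi$. All that is left is $-2$ times the difference of the constant terms
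of $c$ and $\bar c$, contracted with $\xi^\sharp$. Hence this vanishes too.
\vspace{1ex}

In both cases, the last assertion follows from the same computation with the
terms coming from $g$ omitted.
\end{proof}

\begin{lemma}\label{T}
The immersion $g$ is general, and there is a $K$-linear isomorphism
$T\colon N_f\to N_g$ such that $\sigma_f(\xi)=\sigma_g(\xi)T$. Any variation
with $\nu=\nu_0\in N_f$ satisfies $\bar\nu=T\nu_0+O(\lambda^{-1})$.
\end{lemma}

\begin{proof}
Let $F$ be the differential field generated over $\R$ by the data, and let
$\delta$ be a variation of $K$ that kills $F$. If $\nu\neq0$, multiply
$\delta$ by a power of $\lambda$ so that the leading term of $\nu$ is its
constant term. Then Lemma \ref{lin} contradicts Lemma \ref{codim}. Hence
$\nu=0$. It follows that $\Li_X\gamma=0$ in case (A) and $\Li_XI=0$ in case
(B), so $\delta f=0$.

If a component $u$ of $f$ were differentially transcendental over $F$, there
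would be a variation of $F\<u\>$ killing $F$ with $\delta u=1$. By Lemma
\ref{ext} it would extend to $K$, and we have just excluded this. Thus $f$ is
differentially algebraic over $F$, and $F$ has differential transcendence
degree $m$ over $\R$. Since $F\subset\R\<g\>$, the immersion $g$ is general.

By Lemma \ref{ext}, for any $\nu_0\in N_f$ there is a variation of $K$ with
$\nu=\nu_0$ and with $X$ prescribed at will. If $\bar\nu$ contained a positive
power of $\lambda$, then after rescaling Lemma \ref{lin} would give a nonzero
element in the kernel of $\sigma_g(\xi)$. Hence $\bar\nu=O(1)$ and
$\sigma_f(\xi)\nu_0=\sigma_g(\xi)\bar\nu_0$.

We conclude that $\sigma_f(\xi)=\sigma_g(\xi)T(\xi)$ for a unique $T(\xi)$,
which is a rational function on $\mathbb{P}^{n-1}$. It is regular wherever
$\sigma_g(\xi)$ is injective. By Lemma \ref{codim} it has no polar divisor,
so it does not depend on $\xi$. It is injective because $\sigma_f(\xi)$ is.
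\end{proof}

Let $S=T^*\colon N_g\to N_f$. We extend $S$ and $T$ by zero on the tangent
spaces. In this way they are matrices with entries in $K$, and variations can
be applied to them.

The last step is the same in both cases. Suppose that, for some $\rho\neq0$
killed by all $\partial_i$,
\be\label{goal}
\bar I=\rho I,\qquad ST=\rho\ \text{ on }N_f,\qquad T\a=\bar\a,\qquad
\bar\nabla^\perp\circ T=T\circ\nabla^\perp.
\ee
Define $Q$ by $Qf_*=g_*$ and $Q|_{N_f}=T$. Then $Q^*Q=\rho$, and the Gauss and
Weingarten formulas give $\partial_iQ=0$.

\begin{lemma}\label{lemB}
In case (B), the relations \eqref{goal} hold with $\rho=1$.
\end{lemma}

\begin{proof}
Suppose that a cubic form $c$ satisfies $c(Z,Y,Y)=0$ whenever $Z\perp Y$. Then
it is invariant under $\mathfrak{so}(n)$, and hence is zero. Thus Lemma
\ref{T} gives
\be\label{SB}
\a=S\bar\a,\qquad C=S\bar C.
\ee
Take a variation with $\delta f=\nu_0\in N_f$. By Lemmas \ref{lin} and \ref{T}
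we have $\delta g=T\nu_0+O(\lambda^{-1})$. Hence $\delta\a$ and $\delta\bar\a$
are $O(\lambda^2)$, while
$$
\delta C=\lambda^3\xi^3\nu_0+O(\lambda^2),\qquad
\delta\bar C=\lambda^3\xi^3\,T\nu_0+O(\lambda^2).
$$
Apply $\delta$ to \eqref{SB}. If $S_3$ is the coefficient of $\lambda^3$ in
$\delta S$, we obtain
$$
S_3\bar\a=0,\qquad S_3\bar C=\xi^3(\nu_0-ST\nu_0).
$$
The cubic form $\xi^3$ contributes nothing to \eqref{symb}, and
$\sigma_g(\xi)$ is injective. Therefore $S_3$ vanishes on $N_g$, and so
$ST\nu_0=\nu_0$. Thus $T$ is an isometry, $T\a=\bar\a$ and $TC=\bar C$.

It remains to see that the skew-symmetric operators
$\Omega_l=T^{-1}\bar\nabla^\perp_lT-\nabla^\perp_l$ vanish. The argument is
the usual one for the first normal space (see Lemma 4.16 in \cite{DT}), taken
one order higher. Differentiating $T\a=\bar\a$ gives $\Omega_l\a=0$.
Differentiating $TC=\bar C$ gives
$$
\Omega_lC_{ijk}=T^{-1}\bar\nabla_l\bar C_{ijk}-\nabla_lC_{ijk}.
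$$
The part of $\nabla_lC_{ijk}$ that is skew in $l,i$ is determined by $I$ and
$\a$, through the Gauss and Ricci equations. So $\Omega_lC_{ijk}$ is symmetric
in its four indices. Then
$$
\<\Omega_lC_{ijk},C_{i'j'k'}\>=-\<C_{ijk},\Omega_lC_{i'j'k'}\>
$$
is symmetric in all seven indices, and it changes sign when the two triples
are exchanged. Hence it is zero. Since $\sigma_f(\xi)$ is injective, the
values of $\a$ and $C$ span $N_f$. It follows that $\Omega_l=0$.
\end{proof}

In case (A) we need the following properties of the second fundamental form of
a general immersion.
\begin{itemize}
\item[(G1)] The values of $\a$ on $\ker\xi\times\ker\xi$ span $N_f$ over
$K(\xi)$.
\item[(G2)] If $J$ is skew-symmetric for $I$ and $\a(J\,\cdot\,,\cdot\,)$ is
symmetric, then $J=0$.
\item[(G3)] If $p\geq3$ and $\a(\Theta\,\cdot\,,\cdot\,)$ is symmetric, then
$\Theta$ is a scalar.
\item[(G4)] If $p=2$, then over the algebraic closure of $K$ there is a basis
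$e_1,\dots,e_n$ of $V$ such that $\a(e_i,e_j)=\delta_{ij}\eta_i$, with the
$\eta_i$ pairwise independent.
\end{itemize}
The first holds because $p\leq n(n-1)/2$, and the last is the diagonalization
of a general pencil of quadrics. The other two are open conditions, so one
example is enough for each. For (G2), take one shape operator to be the
identity. For (G3), take in addition a second one diagonal with distinct
eigenvalues and a third one with no zero entries.

\begin{lemma}\label{lemA}
In case (A), the relations \eqref{goal} hold.
\end{lemma}

\begin{proof}
Let $\tau=1\otimes T\colon V^*\otimes N_f\to V^*\otimes N_g$. Given
$\nu_0\in N_f$, we use throughout a variation with $\nu=\nu_0$ and $X'=0$. Set
$u=\xi\otimes\nu_0$. By Lemmas \ref{lin} and \ref{T} and by \eqref{v},
\be\label{lead}
\begin{aligned}
X&=\lambda X_1+O(1),& X_1&=-a^\dagger u,& v&=\lambda u^\perp+O(1),\\
\bar X&=\lambda\bar X_1+O(1),&\bar X_1&=-\bar a^\dagger\tau u,&
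\bar v&=\lambda(\tau u)^\perp+O(1).
\end{aligned}
\ee

\noindent\emph{Step 1. For all $w,w'\in V^*\otimes N_f$ we have}
\be\label{perp}
(w^\perp,w')=((\tau w)^\perp,\tau w').
\ee
By Lemma \ref{T}, the expression $(B^k_{ij}-S\bar B^k_{ij})Y^iY^j\xi_k$
vanishes whenever $\xi(Y)=0$. A vector valued quadratic form whose value at
each $Y$ is proportional to $Y$ equals $Y$ times a linear form. Hence there
are $\omega_i\in N_f$ such that
\be\label{SA}
B^k_{ij}-S\bar B^k_{ij}=\delta^k_i\omega_j+\delta^k_j\omega_i,
\ee
where $\delta^k_i$ is the Kronecker symbol.

To linearize this equation, write
$$
B^k_{ij}=I^{kl}(1-\Pi)(\hat\nabla_i\hat\nabla_j\Pi)\,\partial_lf.
$$
We have $\delta f=O(\lambda)$ and $\delta\Pi=O(\lambda)$, and
$\delta\gamma=O(\lambda)$ by \eqref{dgamma}. So the only term of order
$\lambda^3$ in $\delta B^k_{ij}$ comes from the second derivatives of
$\delta\Pi$, and
$$
\delta B^k_{ij}=\lambda^3\xi_i\xi_j(u^\perp)^k+O(\lambda^2).
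$$
The same holds for $g$, with $(\tau u)^\perp$ in place of $u^\perp$ and the
index raised by $\bar I$. Set $W^k=(u^\perp)^k-S((\tau u)^\perp)^k$. The
coefficient of $\lambda^3$ in the variation of \eqref{SA} is
$$
\xi_i\xi_jW^k=S_3\bar B^k_{ij}+\delta^k_i\omega'_j+\delta^k_j\omega'_i,
$$
where $S_3$ and $\omega'_i$ are the coefficients of $\lambda^3$ in $\delta S$
and $\delta\omega_i$.

Contract with $\xi_k$ and restrict to $\ker\xi$. Since $\sigma_g(\xi)$ is
injective, we obtain that $S_3$ vanishes on $N_g$. Next contract the index $i$
with a nonzero $Y\in\ker\xi$. This gives
$Y^k\omega'_j+\delta^k_j\,\omega'(Y)=0$, hence $\omega'=0$, and therefore
$W=0$. That is \eqref{perp} for $w=\xi\otimes\nu_0$. As the $\xi_i$ are
indeterminates and $\nu_0$ is arbitrary, it holds for all $w$.
\vspace{1ex}

\noindent\emph{Step 2. We have $\tau a=\bar a$ and
$\bar a^\dagger\tau=a^\dagger$.}
The kernels of the two sides of \eqref{perp} are $\T$ and $\tau^{-1}\bar\T$.
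Hence there is an automorphism $\Theta$ of $V$ such that
\be\label{Theta}
T\a(Y,Z)=\bar\a(\Theta Y,Z).
\ee
By \eqref{lead}, the normal component of $\delta\a(Y,Z)$ is
$$
\lambda^2\big[\xi(Y)\xi(Z)\nu_0+\xi(Y)\a(X_1,Z)+\xi(Z)\a(Y,X_1)\big]
+O(\lambda),
$$
and similarly for $g$. Apply $\delta$ to \eqref{Theta}, take the normal
component of the coefficient of $\lambda^2$, and apply $T^{-1}$. Setting
$X_0=X_1-\bar X_1$ and $\zeta=\xi\circ(1-\Theta)$, we obtain
\be\label{key}
R\,\a(Y,Z)+\a(\Lambda Y,Z)+\xi(Z)\big[\zeta(Y)\nu_0+\a(Y,X_0)\big]=0.
\ee
Here $R$ is an endomorphism of the normal space that comes from $\delta T$,
and
$$
\Lambda Y=-\Theta^{-1}\Theta_2Y+\xi(Y)X_1-\xi(\Theta Y)\Theta^{-1}\bar X_1,
$$
where $\Theta_2$ is the coefficient of $\lambda^2$ in $\delta\Theta$. We claim
that $\Theta=1$ and $X_0=0$.

Suppose first that $p\geq3$. By \eqref{Theta} and (G3) applied to $g$, we have
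that $\Theta=\theta$ is a scalar. Then $\Lambda Y=\kappa Y+\xi(Y)X_0$ for a
scalar $\kappa$. Restricting \eqref{key} to $\ker\xi\times\ker\xi$ and using
(G1) gives $R=-\kappa$. What remains of \eqref{key} says that
$$
2aX_0+(1-\theta)\,\xi\otimes\nu_0=0.
$$
If $\nu_0\neq0$ then $\xi\otimes\nu_0\notin\T$, because $B\perp\T$ and
$\sigma_f(\xi)\nu_0\neq0$. Hence $\theta=1$ and $X_0=0$.

Suppose now that $p=2$, and take the basis in (G4). Put $Y=e_i$ and $Z=e_j$ in
\eqref{key}, with $j\neq i$. Since $\xi(e_j)\neq0$, the vector
$\zeta(e_i)\nu_0+\a(e_i,X_0)$ is a multiple of $\eta_j$. As $n\geq3$ there are
at least two choices of $j$, so this vector is zero. In particular
$\zeta(e_i)\nu_0$ is a multiple of $\eta_i$ for every $\nu_0\in N_f$. Thus
$\zeta=0$, that is, $\Theta=1$, and then also $X_0=0$.

This proves the claim. Now $\tau a=\bar a$ by \eqref{Theta}, and
$\bar a^\dagger\tau=a^\dagger$ by \eqref{lead}.
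\vspace{1ex}

\noindent\emph{Step 3. Conclusion.}
We have $(w,w')=(w^\perp,w')+\gamma(a^\dagger w,a^\dagger w')$, and likewise
for $g$ with the same $\gamma$. By the previous steps, $\tau$ is an isometry.
Since both inner products are tensor products, there is $\rho\in K$, not zero,
such that $\bar I=\rho I$ and $ST=\rho$ on $N_f$.

Equation \eqref{SA} now reads
$$
B(Y,Z)-\tau^{-1}\bar B(Y,Z)=Y^\flat\otimes\omega(Z)+Z^\flat\otimes\omega(Y),
$$
and its left-hand side is orthogonal to $\T$. Hence the trilinear form
$\<\a(Y,Y'),\omega(Z)\>$ is skew in $Y,Z$. Being symmetric in $Y,Y'$, it
vanishes, and $\omega=0$ by (G1). Thus $\bar B=\tau B$.

Set $\Omega_Y=T^{-1}\bar\nabla^\perp_YT-\nabla^\perp_Y$, and let $E_Y$ be the
difference of the Levi-Civita connections of $\bar I$ and $I$. With
$\phi=d\rho/2\rho$ we have
$$
E_Y=\phi(Y)+J_Y,\qquad J_YZ=\phi(Z)Y-I(Y,Z)\phi^\sharp.
$$
By \eqref{defB}, the equalities $\bar a=\tau a$ and $\bar B=\tau B$ give
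$$
\Omega_Y\a(Z,Z')=\a(Z,E_YZ').
$$
The left-hand side is symmetric in $Z,Z'$ and $J_Y$ is skew-symmetric. Hence
$J_Y=0$ for all $Y$, by (G2). Then $\phi=0$, so $\rho$ is constant and
$\Omega_Y\a=0$. Finally $\Omega_Y=0$ by (G1).
\end{proof}

\noindent\emph{Proof of Theorems \ref{A} and \ref{B}:}
Let $\mathcal R$ be the ring of real differential polynomials in two
$m$-tuples of indeterminates $f$ and $g$, with $\det I_f$ and $\det I_g$
inverted. Consider the radical differential ideal generated by the equations
stating that $f$ and $g$ have the same data. By the Ritt--Raudenbush theorem
\cite{Ko}, it is an intersection of finitely many prime differential ideals
$\mathfrak p_j$.

Fix $m$ distinct partial derivatives of positive order, and let $W(f)$ be the
square matrix obtained by applying them to $f$. For each $\mathfrak p_j$ that
contains a nonzero differential polynomial in $f$ alone, choose one. Let
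$P(f)$ be the product of these polynomials and of $\det W(f)$.

For any other $\mathfrak p_j$, the immersion $f$ is general over the field of
fractions of $\mathcal R/\mathfrak p_j$. Lemmas \ref{lemB} and \ref{lemA} give
that, in this field,
\be\label{Q}
g_*=Qf_*,\qquad\partial_iQ=0,\qquad Q^*Q\ \text{is a scalar},
\ee
where necessarily $Q=W(g)W(f)^{-1}$. Hence the relations \eqref{Q}, multiplied
by a power of $\det W(f)$, belong to $\mathfrak p_j$.

Now let $f,g\in\R[[x_1,\dots,x_n]]^m$ be formal immersions with the same data,
and assume that the series $P(f)$ is not zero. The kernel of the evaluation
$\mathcal R\to\R[[x]]$ is a prime differential ideal, so it contains some
$\mathfrak p_j$. Since $P(f)\neq0$, that ideal is of the second kind. Then
\eqref{Q} holds with a real matrix $Q$. Thus $g$ is the composition of $f$
with a similarity, which is a rigid motion in case (B). Moreover, as
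$\det W(f)\neq0$, the derivatives of $f$ of positive order at the origin span
$\R^m$. We call \emph{good} a formal immersion that has these two properties,
the first one for every $g$ with the same data. This notion does not depend on
the coordinates.

Let $k_0$ be the order of $P$. For $k\geq k_0$, let $Z_k\subset J^k$ be the
set of jets for which $P(f)$ vanishes at the origin together with its
derivatives up to order $k-k_0$. We claim that the codimension of $Z_k$ tends
to infinity. Any jet at the origin is the jet of a polynomial map $f$ with
$P(f)\not\equiv0$, because the jet of $f$ at a second point can be prescribed
as well. Hence the preimage in $J^{k'}$ of an irreducible component of $Z_k$
is not contained in $Z_{k'}$ once $k'$ is large. This preimage is irreducible,
so the codimension of $Z_{k'}$ is then larger than that of $Z_k$, and the
claim follows.

Let $\Sigma\subset J^k$ be the Zariski closure of the set of $k$-jets of
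formal immersions that are not good. It is invariant under changes of
coordinates and is contained in $Z_k$. So its codimension is as large as we
wish.

Finally, let $f\colon M^n\to\R^m$ be an immersion whose $k$-jets avoid
$\Sigma$, and let $g\colon U\to\R^m$ have the same data. At each $x\in U$ the
Taylor series of $g_*$ equals $Q_x$ times that of $f_*$, for a unique matrix
$Q_x$, and $Q_x$ is a positive multiple of an orthogonal matrix. Choose $m$
derivatives of $f$ that are independent at $x$. Comparing them with the same
derivatives of $g$, we see that $y\mapsto Q_y$ is smooth near $x$ and that its
Taylor series at $x$ is constant. Hence $dQ=0$ everywhere. As $U$ is
connected, $g-Qf$ is constant. In case (B) the matrix $Q$ is orthogonal since
$I_g=I_f$.\qed
\vspace{2ex}

The proof of sharpness uses the generic involutivity theorem of Malgrange
\cite{Ma}, in the following form. Let $\mathfrak p$ be a prime differential
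ideal in a ring of differential polynomials, and let $V_l$ be the variety of
$l$-jets that it defines. Then, for all large $l$, a Zariski dense open subset
of $V_l$ is an involutive system. By the Cartan--K\"ahler theorem, each point
of that subset is the jet of an analytic solution. The solution can be taken
real if the ideal and the point are real.
\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{sharp}:}
If $p=1$, the parallel hypersurfaces of $f$ have the same Gauss map as $f$.
Near a non-umbilical point, those at a small nonzero distance are not even
conformal to $f$. This settles that case.

Assume now that $p\geq r$, in either case (A) or (B). Let $K_0=\R\<f\>$ with
$f$ general, and let $F\subset K_0$ be the differential subfield generated by
the data. We claim that $K_0$ has infinite transcendence degree over $F$. That
degree is the dimension over $K_0$ of $\Omega=\Omega_{K_0/F}$. Set
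$\D=K_0[\partial_1,\dots,\partial_n]$. Then $\Omega$ is the quotient of
$\Omega_{K_0/\R}=\D^m$ by a submodule with $n+r\leq m$ generators. It is not
zero, since the data are invariant under translations of $f$.

Suppose that $\Omega$ has finite dimension. Then it is a torsion module, so
the submodule has rank $m$ and is freely generated by those generators. Hence
$\Omega$ has projective dimension at most one. But the Koszul resolution of a
nonzero $\D$-module of finite dimension shows that
$\operatorname{Ext}^n_{\D}(\Omega,\D)\neq0$. Since $n\geq2$, this proves the
claim.

Localize the differential ring $K_0\otimes_FK_0$ at the kernel of the
multiplication map to $K_0$. The result is the union of the corresponding
localizations of $L\otimes_FL$, where $L\subset K_0$ runs over the finitely
generated extensions of $F$. Each of these is a regular local ring with
coefficient field $L\otimes1$, and so it embeds in a ring of power series over
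$L$. Therefore the union is a domain. Let $K$ be its field of fractions. Any
ordering of $K_0=K_0\otimes1$ induces compatible data on each finite piece: it
restricts to $L\otimes 1$ and extends from there to the field of fractions of
the power series ring.

The elements $f=f\otimes1$ and $g=1\otimes f$ are immersions over $K$ with the
same data. By the claim, $K=\R\<f,g\>$ has infinite transcendence degree over
$K_0$. Hence there is no constant matrix $Q$ over $K$ with $g_*=Qf_*$. It
follows that the derivatives of positive order of $(f,g)\in K^{2m}$ span a
space of dimension greater than $m$. Indeed, otherwise they would all lie in
the graph of one matrix $Q$, and differentiation would show that $Q$ is
constant. So some minor $G(f,g)$ of size $m+1$ in these derivatives is not
zero in $K$. Note that $G$ vanishes on any pair of real immersions that differ
by an affine map.

Let $\mathfrak p$ be the prime differential ideal of real relations satisfied
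by $(f,g)$. Given a ball $\mathcal U\subset J^k$, order $K_0$ in such a way
that the $k$-jet of $f$ lies in $\mathcal U$. This is possible because $K_0$ is
purely transcendental over $\R$. For $l\geq k$, the function field of $V_l$
lies in one of the fields of fractions considered above, so it has an ordering
in which the jet of $f$ is still in $\mathcal U$. By the Artin--Lang theorem
\cite{BCR}, the real points of $V_l$ over $\mathcal U$ are Zariski dense in
$V_l$.

For large $l$, choose such a point in the involutive locus with
$G\det I_f\det I_g\neq0$. It is the jet of a pair of real analytic immersions
with the same data. They do not differ by an affine map, and the $k$-jet of
the first one lies in $\mathcal U$.\qed

\section{Some comments}

\noindent$(1)$ The range in Theorem \ref{A} contains $p=2$ for every $n\geq3$,
which is the setting of \cite{DJV}. Thus, for generic submanifolds in that
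setting, the assumption that the two immersions are isometric only fixes the
scale. In both theorems $g$ may have smaller codimension than $f$, since it
can be composed with an inclusion. It follows that the data of a generic
submanifold cannot be realized, even locally, in a Euclidean space of lower
dimension.
\vspace{1ex}

\noindent$(2)$ The proof shows that one nonzero differential polynomial $P$,
depending only on $n$, $p$ and the case, detects all exceptions. For instance,
let $f$ be a real analytic immersion of a connected open subset of $\R^n$. If
$P(f)$ is nonzero at a single point, then $f$ satisfies the conclusion of the
corresponding theorem, against all smooth immersions $g$.
\vspace{1ex}

\noindent$(3)$ Several things are not proved here. The polynomial $P$ comes
from the Ritt--Raudenbush theorem, and we have no explicit bound for its
order. The exceptional submanifolds are not classified, so the descriptions in
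\cite{DG1}, \cite{Vl} and \cite{DJV} complement our results and do not follow
from them. We also do not compare $f$ with immersions of higher codimension.
Finally, Theorem \ref{sharp} concerns analytic germs. It leaves open whether a
generic compact submanifold is determined by its data in the borderline
codimensions $n(n-1)/2$ and $n^2$.

\end{document}
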